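# Minimax Rates for Recovering Geodesic Distances from a Random Geometric Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the geodesic distances among $n$ random points of an unknown $d$-dimensional Riemannian manifold can be recovered from a random geometric graph or from noisy distances. For dense graphs on manifolds of bounded curvature, the minimax root mean squared error has order exactly $n^{-1/2}$ when $d\le4$, and it is $n^{-5/(d+5)+o(1)}$ when $d\ge5$. We find the optimal exponent for every average degree and every number of bounded derivatives of the curvature. The upper bound combines Gao's counting argument for approximate ranking with a new entropy bound for Riemannian distance functions. For the maximum error, a polynomial-time procedure improves the best known rate from $n^{-2/(d+5)}$ to $n^{-2/(d+4)}$, up to logarithms. We also show that the two losses have different minimax exponents when $d\ge5$.

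**Keywords**: minimax rate, latent space, manifold learning, metric entropy, geodesic X-ray transform.

## 1 Introduction

Suppose that points $X_1,\dots,X_n$ are drawn from a Riemannian manifold $(M,g)$, and that neither the points nor the manifold is observed. For each pair we see one noisy number $Y_{ij}$ with
$$\mathbb E(Y_{ij}\mid X)=p(D_{ij}),\qquad D_{ij}=\mathsf d_g(X_i,X_j),$$
where $\mathsf d_g$ is the geodesic distance and $p$ is a monotone link. In a network, $Y_{ij}$ indicates an edge. In manifold learning, it is a measured dissimilarity. We ask how well the matrix $D$ can be estimated.

Reconstruction from noisy intrinsic distances was studied by Fefferman, Ivanov, Lassas and Narayanan [3], and later by Fefferman, Marty and Ren [4]. Huang, Jiradilok and Mossel [9, 10] treated random geometric graphs. The errors in these works are at least the spacing $n^{-1/d}$ of the sample. In [11], Huang, Jiradilok and Mossel passed this *volumetric barrier* for $d>5$, with maximum error $n^{-2/(d+5)}$ up to logarithms. As far as we know, the optimal exponent has remained open for both the average and the maximum error.

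We settle the question for the average error, with a known link. If the curvature is bounded and the average degree has order $k$, the minimax mean squared error is
$$\frac1k+(nk)^{-5/(d+5)}.$$
The first term is sharp up to a constant and the second up to a factor $n^{o(1)}$. The first term is present even when the manifold is known. Thus ignorance of the geometry costs only a constant factor until the degree reaches about $n^{5/d}$.

The statistical argument comes from Gao's work on approximate ranking [5], where the latent positions are integers. A signal condition makes the exponent of each pairwise error probability proportional to the squared displacement $m$ of the positions. Only $(Cm/n)^n$ candidates have squared displacement $m\ge n$, so each position costs a constant instead of $\log n$. We carry this out on a lattice in the manifold, with the manifold itself profiled out of the least squares objective. The price of profiling is an entropy, and our main new ingredient is its sharp exponent. We show that in $L^2$ the distance function behaves like a function of $d$ variables with half a derivative more than $g$.

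Section 2 contains the model, the minimax rates and the phase transitions. Section 3 treats the maximum error. Related work and the remaining gaps are discussed in Section 4, and Section 5 contains the proofs.

A few conventions are used throughout. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the fixed quantities $d,s,\Lambda,p,\eta,\varepsilon$ introduced below, but not on $n$, the noise level or the manifold. We take $n$ larger than a constant. Balls $B(x,t)$ are closed, and $\|A\|_n^2=n^{-2}\sum_{i,j}A_{ij}^2$.

## 2 Main Results

### 2.1 The Latent Manifold Model

Fix integers $d,s\ge2$ and a constant $\Lambda\ge1$ that is sufficiently large in terms of $d$ and $s$. Let $\mathcal M$ be the class of closed, connected, smooth Riemannian $d$-manifolds with
$$\operatorname{diam}\le\Lambda,\qquad \operatorname{inj}\ge1/\Lambda,\qquad |\nabla^j\mathrm{Rm}|\le\Lambda\quad(0\le j\le s-2).$$
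Here $\operatorname{inj}$ is the injectivity radius and $\mathrm{Rm}$ is the curvature tensor. The principal case is $s=2$, which means bounded curvature. The topology is unknown. Let $\mathcal P$ consist of the triples $(M,g,\mu)$ with $(M,g)\in\mathcal M$ and $\mu$ a probability measure satisfying $1/\Lambda\le d\mu/d\mathrm{vol}_g\le\Lambda$.

The points $X_i$ are i.i.d. from $\mu$, and $p:[0,\Lambda]\to\mathbb R$ is a known bi-Lipschitz function. We observe
$$Y_{ij}=Y_{ji}=p(D_{ij})+Z_{ij},\qquad i<j.$$
Given $X$, the errors are independent and satisfy
$$\mathbb E(e^{\lambda Z_{ij}}\mid X)\le e^{\lambda^2\sigma^2}\quad\text{for }|\lambda|\le\sigma^{-2},\qquad\text{where }1\le\sigma^2\le n.\tag{1}$$
There are two main examples.

* **Gaussian model.** The errors are $N(0,\sigma^2)$.
* **Graph model.** The link takes values in $(0,1)$, and the edges are $A_{ij}\sim\mathrm{Bernoulli}(\rho\,p(D_{ij}))$. Since $e^u-1-u\le u^2$ for $|u|\le1$, condition (1) holds with $Y=A/\rho$ and $\sigma^2=1/\rho$.

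We consider the losses
$$\ell_q(\hat D,D)=\binom n2^{-1}\sum_{i<j}|\hat D_{ij}-D_{ij}|^q\quad(0<q\le2),\qquad \ell_\infty(\hat D,D)=\max_{i<j}|\hat D_{ij}-D_{ij}|.$$

### 2.2 Minimax Rates

Describing $g$ at resolution $h$ takes about $h^{-d}$ numbers and determines $g$ to within about $h^s$. The first theorem says that a typical distance is then determined more accurately.

**Theorem 2.1.** *Fix $\eta>0$. For each $h\in(0,1/2]$ there is a set $\mathcal G_h\subset\mathcal M$ with $\log|\mathcal G_h|\lesssim h^{-d}\log(1/h)$ and the following property. Every $(M,g)\in\mathcal M$ carries a metric $g'$ such that $(M,g')$ is isometric to a member of $\mathcal G_h$, $C^{-1}g\le g'\le Cg$, and*
$$\|\mathsf d_g-\mathsf d_{g'}\|_{L^2(\mathrm{vol}_g\otimes\mathrm{vol}_g)}\lesssim h^{s+1/2-\eta}.$$

To define the estimator, put
$$\delta_0=\frac1{10\Lambda},\qquad \delta=\frac{\delta_0\sigma}{8\sqrt n},\qquad h=\Big(\frac{\sigma^2}{n^2}\Big)^{1/(d+2s+1)}.$$
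In each member $g'$ of $\mathcal G_h$, fix a maximal $\delta$-separated set $\mathcal L_{g'}$. Let $\mathcal R_{g'}$ be the set of $x\in\mathcal L_{g'}^n$ such that every ball of radius $\delta_0/2$ contains $x_i$ for at least $c_0n$ indices $i$. Here $c_0>0$ is a small constant. The profile least squares estimator is $\hat D_{ij}=\mathsf d_{\hat g}(\hat x_i,\hat x_j)$, where
$$(\hat g,\hat x)\in\mathop{\rm argmin}_{g'\in\mathcal G_h,\ x\in\mathcal R_{g'}}\ \sum_{i<j}\big(Y_{ij}-p(\mathsf d_{g'}(x_i,x_j))\big)^2.\tag{2}$$

**Theorem 2.2.** *Fix $\varepsilon>0$ and take $\eta=\varepsilon$. Under (1), for every $q\in(0,2]$, the estimator (2) satisfies*
$$\sup_{\mathcal P}\mathbb E\,\ell_q(\hat D,D)\lesssim\left\{\frac{\sigma^2}n+n^\varepsilon\Big(\frac{\sigma^2}{n^2}\Big)^{\frac{2s+1}{d+2s+1}}\right\}^{q/2}.$$

Both terms are necessary.

**Theorem 2.3.** *In the Gaussian model and in the graph model, for every $q\in(0,2]$,*
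$$\inf_{\hat D}\sup_{\mathcal P}\mathbb E\,\ell_q(\hat D,D)\gtrsim\left\{\frac{\sigma^2}n+\Big(\frac{\sigma^2}{n^2}\Big)^{\frac{2s+1}{d+2s+1}}\right\}^{q/2}.$$

### 2.3 Phase Transitions

The quantity $k=n/\sigma^2$ is the order of the average degree in the graph model. Theorems 2.2 and 2.3 give three regimes.

| Regime | Range of $k$ | Minimax risk for $\ell_2$ |
|---|---|---|
| trivial | $k\asymp1$ | $\asymp1$ |
| parametric | $1\ll k\le n^{(2s+1)/d-\varepsilon}$ | $\asymp1/k$ |
| nonparametric | $k\ge n^{(2s+1)/d}$ | $(nk)^{-\frac{2s+1}{d+2s+1}+o(1)}$ |

Dense graphs are in the parametric regime when $d\le2s$. For $s=2$, the root mean squared error is therefore of order $n^{-1/2}$ in dimensions $2,3,4$, and it is $n^{-5/(d+5)+o(1)}$ in higher dimensions. This is below the volumetric barrier for every $d\ge3$.

When $s=2$ and $d>5$, even the resolution $h=n^{-2/(d+5)}$ is finer than the sample spacing. Most cells of side $h$ contain no sample point, and they affect the data only through the geodesics that cross them.

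## 3 The Maximum Error

### 3.1 A Local Additive Procedure

Between two well separated balls of radius $h$, the distance is a sum of a row effect and a column effect, up to an error $O(h^2)$. Locally, the data thus follow the additive collaboration model of [5], seen through a link. This leads to an efficient procedure.

Assume $\sigma\le\Lambda$, which covers dense graphs, and in this subsection let $h=(\log n/n)^{1/(d+4)}$. After a change of sign we may take $p$ increasing. Extend it to a bi-Lipschitz function on $\mathbb R$, with primitive $P$. Steps 1 and 2 are run for every pair. We describe them for the pair $(1,2)$, with the other indices split evenly into $V_0,V_1,V_2$.

**Step 1 (neighborhoods).** Put $T_{kk}=0$, and for distinct $k,l\in V_0$ put
$$T_{kl}=\max_{m\in V_0\setminus\{k,l\}}\Big|\frac1{|V_0|}\sum_{u\in V_0\setminus\{k,l,m\}}(Y_{ku}-Y_{lu})Y_{mu}\Big|.$$
This statistic is taken from [19]. Let $\mathcal C_k=\{l\in V_0:T_{kl}\le\tau\}$ for a small constant $\tau>0$. For $\nu=1,2$, set
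$$N_\nu=\{\nu\}\cup\Big\{i\in V_\nu:\ \max_{k\in V_0}\Big|\frac1{|\mathcal C_k|}\sum_{l\in\mathcal C_k}(Y_{\nu l}-Y_{il})\Big|\le h\Big\}.$$

**Step 2 (additive fit).** Let $(\hat a,\hat b)$ minimize the convex function
$$\sum_{i\in N_1,\,j\in N_2}\{P(a_i+b_j)-Y_{ij}(a_i+b_j)\},$$
and put $\tilde D_{12}=\hat a_1+\hat b_2$.

**Step 3 (all distances).** Join $i$ and $j$ by an edge of length $\tilde D_{ij}$ if $\delta_0/2\le\tilde D_{ij}\le4\delta_0$. When $\tilde D_{ij}>2\delta_0$, let $\check D_{ij}$ be the shortest path distance in this graph. Otherwise let $\check D_{ij}=\max_k|\tilde D_{ik}-\tilde D_{jk}|$, where $k$ ranges over the common neighbors. Truncate the result to $[0,\Lambda]$.

**Theorem 3.1.** *Under (1) with $\sigma\le\Lambda$, this polynomial-time procedure satisfies*
$$\sup_{\mathcal P}\mathbb E\,\ell_\infty(\check D,D)\lesssim(\log n/n)^{2/(d+4)}.$$

### 3.2 A Lower Bound

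The extra half derivative is not available for all pairs at once.

**Theorem 3.2.** *In the Gaussian model and in the graph model, for $1\le\sigma^2\le n$,*
$$\inf_{\hat D}\sup_{\mathcal P}\mathbb E\,\ell_\infty(\hat D,D)\gtrsim\frac\sigma{\sqrt n}+\Big(\frac{\sigma^2}{n^2}\Big)^{\frac s{d+2s}}.$$

For $s=2$, $\sigma=1$ and $d\ge5$, this bound has order $n^{-4/(d+4)}$. It exceeds the minimax root mean squared error by a power of $n$.

## 4 Discussion

### 4.1 Comparison with Approximate Ranking

In [5] the spacing of the latent positions is given, and the error changes from polynomial to exponential when the signal-to-noise ratio of one lattice step passes $1$. We choose the spacing ourselves and place it at that boundary, so that $n\delta^2/\sigma^2\asymp1$.

The signal condition of [5] cannot hold literally on a manifold, since an isometry moves all points without changing $D$. We recover it by first fixing a bounded number of anchors. Bi-Lipschitz coordinates given by distances to finitely many points also appear in [13]. A related local entropy argument for noisy sorting is in [14].

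### 4.2 Comparison with Tomography

The linearization of $g\mapsto\mathsf d_g$ is the geodesic X-ray transform. Its gain of half a derivative is classical for straight lines [15] and for smooth simple metrics [17]. The same gain appears in velocity averaging [6] and in minimax rates for tomography [12]. Our map is nonlinear, the manifold may have conjugate points, and for $s=2$ no derivative of the curvature is controlled. Lemma 5.1 deals with this by comparing the geodesic flow, over short times, with the flow of a slightly smoothed metric.

### 4.3 Remaining Gaps

The factor $n^\varepsilon$ in Theorem 2.2 comes from this smoothing, and we do not know whether it can be removed. The estimator (2) is an exhaustive search. For the maximum error, Theorems 3.1 and 3.2 narrow the range of possible exponents but do not determine the exponent. Finally, [11] also allows unknown links, and its efficient procedure covers sparse graphs. We do not address these two extensions.

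## 5 Proofs

The auxiliary lemmas are stated where they are needed and proved in Section 5.5. We use the following standard consequences of the comparison theorems [16]. They hold uniformly over $\mathcal M$.

* **(G1)** $\mathrm{vol}\,B(x,t)\asymp t^d$ for $0<t\le\Lambda$. The Jacobian of $\exp_x$ is bounded above at initial velocities of minimizing geodesics.
* **(G2)** The function $\mathsf d(a,\cdot)$ is convex along geodesics contained in $B(a,9\delta_0)$.
* **(G3)** The function $\mathsf d$ is smooth with bounded Hessian on $\{\delta_0/8\le\mathsf d\le6\delta_0\}\subset M\times M$.

### 5.1 Proof of Theorem 2.1

We need the Cheeger–Gromov compactness theorem; see [7] for $s=2$ and [8, 16] in general. For $\alpha<1$, every sequence in $\mathcal M$ has a subsequence whose metrics, pulled back to one manifold by diffeomorphisms, converge in $C^{s-1,\alpha}$ to a Riemannian metric.

The next lemma is the local estimate. We write $\gamma_{y,v}$ for the geodesic with initial position $y$ and initial velocity $v$.

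**Lemma 5.1.** *Fix $\eta\in(0,1/8)$, an integer $N\ge(s+2d+1)/(2\eta)$ and a constant $C_0$. Let $h$ be sufficiently small and $h^{2\eta}/2\le r\le h^{2\eta}$. Let $G$ be a smooth metric on $\mathbb R^d$ with*
$$C_0^{-1}I\le G\le C_0I,\qquad \|G-G(0)\|_{C^{1,1-\eta}}\le C_0r.$$
*Let $F\in C^1(\mathbb R^d)$ be supported in $\{|y|\le C_0\}$, and suppose that for all smooth $\varphi$,*
$$\|F\|_\infty+h\|\nabla F\|_\infty\le C_0,\qquad\Big|\int F\varphi\Big|\le C_0h^{-s-d}(h/r)^N\|\varphi\|_{C^N}.$$
*Then, uniformly in $T\in[0,1]$,*
$$\iint_{|v|_G\le\Lambda}\Big|\int_0^TF(\gamma_{y,v}(t))\,dt\Big|^2dv\,dy\lesssim hr^{-6}.$$

*Proof of Theorem 2.1.* It suffices to obtain the exponent $s+1/2-7\eta$ for $\eta<1/8$, with $h$ small and $1/h$ an integer. Put $\beta=s-\eta$ and take $N$ as in Lemma 5.1.

**Step 1: the net.** By compactness, $\mathcal M$ contains finitely many diffeomorphism types. On each type, fix finitely many charts whose ranges contain $[-2,2]^d$ and such that the preimages of $[-1,1]^d$ cover the manifold. There is a constant $C$ such that every member of $\mathcal M$, after a diffeomorphism, satisfies
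$$C^{-1}I\le g\le CI,\qquad\|g\|_{C^{s-1,1-\eta}}\le C$$
on $[-2,2]^d$ in every chart. Indeed, a sequence requiring unbounded constants could have no convergent subsequence. Fix such a representation of each member.

Partition $[-2,2]^d$ into cubes $Q$ with side $h$ and center $x_Q$. For each chart, cube, component $g_{ab}$ and multi-index $|\kappa|<N$, round the moment
$$h^{-d}\int_Qg_{ab}(x)\Big(\frac{x-x_Q}h\Big)^\kappa dx$$
down to a multiple of $h^N$. The type and the rounded moments divide $\mathcal M$ into at most $\exp(Ch^{-d}\log(1/h))$ classes. Let $\mathcal G_h$ contain one member of each class.

Let $g,g'$ be in the same class, and put $f=g'-g$. Clearly $C^{-1}g\le g'\le Cg$, and all the moments of $f$ are at most $h^N$ in absolute value. On $Q$, the component $f_{ab}$ differs from its Taylor polynomial of degree $s-1$ by $O(h^\beta)$, and the gradients differ by $O(h^{\beta-1})$. The moments of this polynomial are therefore $O(h^\beta)$. Equivalence of norms on polynomials gives the first bound in
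$$\|f_{ab}\|_\infty+h\|\nabla f_{ab}\|_\infty\lesssim h^\beta,\qquad\Big|\int_{[-2,2]^d}f_{ab}\,\varphi\Big|\lesssim h^N\|\varphi\|_{C^N}.\tag{3}$$
The second follows from a Taylor expansion of $\varphi$ on each cube.

**Step 2: reduction to line integrals.** For the $g$-geodesic $\gamma=\gamma_{x,v}$, define
$$J_T(x,v)=\frac1{|v|_g}\int_0^Tf(\dot\gamma,\dot\gamma)\,dt.$$
Let $\|\cdot\|$ be the $L^2$ norm for the Liouville measure on $\{|v|_g\le\Lambda\}\subset TM$. This measure is invariant under the geodesic flow. If $\gamma$ minimizes from $x$ to $y=\gamma(1)$, then
$$\mathsf d_{g'}(x,y)^2\le\int_0^1g'(\dot\gamma,\dot\gamma)\,dt=|v|_g^2+|v|_gJ_1(x,v).$$
Hence $\mathsf d_{g'}(x,y)-\mathsf d_g(x,y)\le|J_1(x,v)|/2$. Let $r=1/\lceil h^{-2\eta}\rceil$ and cut $[0,1]$ into intervals of length $r$. By (G1) and invariance,
$$\|(\mathsf d_{g'}-\mathsf d_g)_+\|_{L^2}\lesssim\|J_1\|\le r^{-1}\|J_r\|.\tag{4}$$

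**Step 3: localization.** Cover $M$ by $O(r^{-d})$ coordinate balls with radius $r$ and centers $x_0\in[-1,1]^d$. A geodesic of speed at most $\Lambda$ that starts in such a ball stays within $Rr$ of $x_0$ up to time $r$, for a constant $R$. Take a smooth compactly supported cutoff $0\le\chi_0\le1$ that equals $1$ on $\{|y|\le R+1\}$, and put
$$G(y)=g(x_0)+\chi_0(y)\{g(x_0+ry)-g(x_0)\},\qquad F_{ab}(y)=h^{-\beta}\chi_0(y)f_{ab}(x_0+ry).$$
By (3), and since $h^{-\beta}r^{-d}\le h^{-s-d}$, these satisfy the assumptions of Lemma 5.1. The curve $y(t)=(\gamma(rt)-x_0)/r$ is a $G$-geodesic, and
$$J_r=rh^\beta\sum_{a,b}\int_0^1F_{ab}(y(t))\,\frac{\dot y^a\dot y^b}{|v|_g}\,dt.$$
The weights $\dot y^a\dot y^b/|v|_g$ and their time derivatives are bounded. Integration by parts in $t$ therefore reduces this integral to those in Lemma 5.1. Since $dx=r^d\,dy$, summing over the balls gives
$$\|J_r\|\lesssim rh^\beta\cdot h^{1/2}r^{-3}.$$
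The right side of (4) is thus $O(h^{s+1/2-7\eta})$. Exchanging $g$ and $g'$, whose volume measures are comparable, bounds the negative part. ∎

### 5.2 Proof of Theorem 2.2

The next two lemmas replace the signal condition and the cardinality bound of [5].

**Lemma 5.2.** *Let $(M,g)\in\mathcal M$ and $y,y'\in M$. There is $z\in M$ such that*
$$\mathsf d(y',a)-\mathsf d(y,a)\ge\tfrac12\mathsf d(y,y')\quad\text{for all }a\in B(z,\delta_0).$$

**Lemma 5.3.** *For $g'\in\mathcal G_h$, any $n\times n$ matrix $D^0$ and any $R\ge\delta$,*
$$\#\big\{x\in\mathcal R_{g'}:\ \|(\mathsf d_{g'}(x_i,x_j))_{i,j}-D^0\|_n\le R\big\}\le(CR/\delta)^{dn}.$$

*Proof of Theorem 2.2.* Take $g'$ from Theorem 2.1. Round each $X_i$ to a nearest point $x_i^0\in\mathcal L_{g'}$, and let $D^0_{ij}=\mathsf d_{g'}(x_i^0,x_j^0)$. Since the density of $\mu$ is bounded above,
$$\mathbb E\|D^0-D\|_n^2\lesssim\delta^2+h^{2s+1-2\eta}.\tag{5}$$
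For small $c_0$, every $g'$-ball of radius $\delta_0/8$ has $\mu$-mass at least $2c_0$. Apply Hoeffding's inequality to the balls centered on a $\delta_0/8$-net of bounded size. Since $\delta\le\delta_0/8$, we get $x^0\in\mathcal R_{g'}$ outside an event of probability $Ce^{-cn}$. That event contributes $O(1/n)$ to the risk for $\ell_2$. We condition on an $X$ outside it.

Consider a candidate matrix $D'$ in (2), and let $\Delta=(p(D'_{ij})-p(D^0_{ij}))_{i<j}$. Suppose that $\|D'-D^0\|_n\ge C\|D^0-D\|_n$ with $C$ large. Expanding the squares shows that $D'$ can fit as well as $D^0$ only if $\langle Z,\Delta\rangle\ge|\Delta|^2/4$. The entries of $\Delta$ are bounded. A Chernoff bound with parameter $c/\sigma^2$, together with (1), bounds the probability of this event by
$$\exp\big(-cn^2\|D'-D^0\|_n^2/\sigma^2\big).$$

For a large constant $C_1$, put
$$R_0=C_1\Big(\delta+\frac\sigma n\sqrt{\log|\mathcal G_h|}+\|D^0-D\|_n\Big).$$
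Note that $n^2R^2/\sigma^2\asymp nR^2/\delta^2$. For $R\ge R_0$, Lemma 5.3 gives
$$\mathbb P\big(R<\|\hat D-D^0\|_n\le2R\mid X\big)\le|\mathcal G_h|\,(CR/\delta)^{dn}e^{-cn^2R^2/\sigma^2}\le e^{-c'nR^2/\delta^2}.$$
Summing over $R=2^jR_0$ yields $\mathbb E(\|\hat D-D^0\|_n^2\mid X)\lesssim R_0^2$. With (5), we obtain
$$\mathbb E\,\ell_2(\hat D,D)\lesssim\frac{\sigma^2}n+\frac{\sigma^2}{n^2}h^{-d}\log\frac1h+h^{2s+1-2\eta}.$$
The choice of $h$ gives the result for $q=2$, because $h\ge n^{-1/2}$. Jensen's inequality gives it for $q<2$. ∎

### 5.3 Proofs of Theorem 2.3 and Theorem 3.2

We use the two-point bound [18, Theorem 2.2]. If two laws have Kullback–Leibler divergence at most $K$ and their targets differ by at least $\Delta$, then the two risks for the $q$th power loss sum to at least $(\Delta/2)^qe^{-K}/2$. In both models, the divergence between the laws of $Y$ given distance matrices $D$ and $D'$ is at most
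$$C\sigma^{-2}\sum_{i<j}(D_{ij}-D'_{ij})^2.\tag{6}$$

All constructions are on $\mathbb T=\mathbb R^d/\mathbb Z^d$, with $\mu$ the Lebesgue measure. Let $\mathsf d_f$ be the distance of the metric $g_f=(1+f)^2I$. Let $\mathcal F_h$ be the set of smooth $f$ whose partial derivatives of each order $j\le s$ are bounded by $ah^{s-j}$.

**Lemma 5.4.** *Let $d\ge4$, and let the constant $a$ and the scale $h$ be sufficiently small. Then $(\mathbb T,g_f,\mu)\in\mathcal P$ for $f\in\mathcal F_h$, and the following hold.*

*(i) Let $f,f'\in\mathcal F_h$ and $|x-y|\le1/4$. There is a curve $\gamma:[0,1]\to\mathbb T$ from $x$ to $y$, of constant Euclidean speed, with*
$$|\gamma(u)-x-u(y-x)|\le h/8,\qquad \mathsf d_{f'}(x,y)-\mathsf d_f(x,y)\ge\int_\gamma(f'-f).$$
*The integral is with respect to Euclidean arc length.*

*(ii) For each segment $\Sigma$ of length at most $1$, there is a symmetric function $L_\Sigma$ such that $|\mathsf d_f-\mathsf d_{f'}|\le\|f-f'\|_\infty L_\Sigma$ whenever $f,f'\in\mathcal F_h$ differ only within distance $h\sqrt d$ of $\Sigma$. It satisfies*
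$$\iint L_\Sigma^2\lesssim h^d,\qquad\int L_\Sigma(x,y)^2dy\lesssim h^{d-1}\quad\text{if }\operatorname{dist}(x,\Sigma)\ge1/30.$$

Suppose that $\Sigma$ is determined by $X_i,X_j$ and is at distance at least $1/30$ from both. If $h\ge1/n$, part (ii) gives
$$\mathbb E\Big(\sum_{l<m}L_\Sigma(X_l,X_m)^2\ \Big|\ X_i,X_j\Big)\lesssim n^2h^d+nh^{d-1}+1\lesssim n^2h^d+1.\tag{7}$$

*Proof of Theorem 2.3.* We bound the Bayes risk for $D_{12}$ under priors that do not depend on the pair. The same bounds then hold for $\ell_q$.

**The first term.** Use the flat metric. Compare $X$ with the configuration in which $X_1$ is moved to $X_1+te_1$, where $t=\sigma/(32\sqrt n)$. This map preserves the law of $X$, and (6) is $O(nt^2/\sigma^2)=O(1)$. The event $|X_1-X_2-e_1/8|\le1/32$ has constant probability, and on it $D_{12}$ increases by at least $t/2$. The two-point bound gives a risk of at least $ct^q$.

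**The second term.** If $d\le2s+1$, the second term in the braces is at most $\sigma/n\le\sigma^2/n$. So assume $d>2s+1$, and choose $h\asymp(\sigma^2/n^2)^{1/(d+2s+1)}$ with $1/h$ an integer.

Let $0\le\psi\le1$ be smooth, supported in $(0,1)^d$, and equal to $1$ on $[1/8,7/8]^d$. With a small constant $a'$, define
$$f_\omega(x)=a'h^s\sum_k\omega_k\psi(x/h-k),\qquad k\in\{0,\dots,1/h-1\}^d.$$
Then $f_\omega\in\mathcal F_h$ when all $|\omega_k|\le1$. Let the $\omega_k$ be independent with density $\cos^2(\pi u/2)$ on $[-1,1]$, and let $\Pi$ be their joint density. Call $h(k+[1/4,3/4]^d)$ the *core* of cube $k$.

Call $(X_1,X_2)$ *good* if $1/8\le|X_1-X_2|\le1/4$ and at least a fraction $2^{-d-1}$ of the middle third $\Sigma$ of their segment lies in cores. Given $X_2-X_1$, the expected fraction is $2^{-d}$. Hence a pair is good with probability bounded below. Condition on a good pair.

Let $S$ be the set of cubes meeting $\Sigma$, so that $|S|\lesssim1/h$. Put $\omega'=\omega+t\mathbf 1_S$ with $t=c\sqrt h$. The square root of the one-dimensional prior density is Lipschitz. The squared Hellinger distance between $\Pi$ and its shift is therefore $O(|S|t^2)$, and for small $c$,
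$$\int\min\{\Pi(\omega),\Pi(\omega')\}\,d\omega\ge\tfrac12.$$
Where the minimum is positive, both functions belong to $\mathcal F_h$. Their difference is nonnegative and equals $a'th^s$ within distance $h/8$ of the cores in $S$. Lemma 5.4(i) gives
$$\mathsf d_{f_{\omega'}}(X_1,X_2)-\mathsf d_{f_\omega}(X_1,X_2)\gtrsim th^s\asymp h^{s+1/2}.$$
By (6) and (7), the divergence between the two laws of $(X_3,\dots,X_n,Y)$ is at most
$$C\sigma^{-2}h^{2s+1}(n^2h^d+1)=O(1).$$
Let $\mathcal E(\omega)$ be the conditional risk for $D_{12}$. The two-point bound yields
$$2\int\mathcal E\,\Pi\ge\int\min\{\Pi(\omega),\Pi(\omega')\}\{\mathcal E(\omega)+\mathcal E(\omega')\}\,d\omega\gtrsim h^{q(s+1/2)}.$$
Averaging over $(X_1,X_2)$ finishes the proof. ∎

*Proof of Theorem 3.2.* The first term follows from Theorem 2.3 with $q=1$, and it dominates when $d\le2s$. Assume $d>2s$, and take $h\asymp(\sigma^2/n^2)^{1/(d+2s)}$ with $1/h$ an integer. Write $x=(x^1,x')$, and define $\psi$ and the cores in dimension $d-1$. Fix a nonzero smooth $\zeta\ge0$ supported in $(0.1,0.15)$, and put
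$$f_\omega(x)=a'h^s\zeta(x^1)\sum_k\omega_k\psi(x'/h-k),$$
where the $\omega_k$ are independent and uniform on $\{0,1\}$. Let $\Sigma_k$ be the product of $[0.1,0.15]$ with the center of cube $k$.

Call $(i,j)$ a *witness* for $k$ if $X_i^1\in[0,0.04]$, $X_j^1\in[0.19,0.23]$, and $X_i',X_j'$ both lie in core $k$. By Lemma 5.4(i), switching $\omega_k$ from $0$ to $1$ then increases $D_{ij}$ by at least $a'h^s\int\zeta$. Given $X$, the divergence caused by this switch is at most a constant times
$$Q_k=\sigma^{-2}h^{2s}\sum_{l<m}L_{\Sigma_k}(X_l,X_m)^2.$$

Let $W$ be the total number of witnesses. Then $\mathbb EW\asymp n^2h^{d-1}\to\infty$. Only pairs sharing an index are dependent, and they give
$$\operatorname{Var}W\lesssim\mathbb EW+n^3h^{2d-2}=o\big((\mathbb EW)^2\big).$$
By (7), the sum of $Q_k$ over all witnesses has expectation $O(\mathbb EW)$. The inequalities of Chebyshev and Markov show that, with probability at least $1/2$, some witness has $Q_k=O(1)$. Given such an $X$, the two-point bound in $\omega_k$ shows that the Bayes risk for its distance is at least $ch^s$. ∎

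### 5.4 Proof of Theorem 3.1

For a fixed target pair, each statement below holds with probability $1-O(n^{-4})$. A union bound over pairs then suffices, since the loss is bounded. By (G1) and a Chernoff bound on nets, for any fixed $c>0$, every ball of radius $t\in[ch,\Lambda]$ contains at least a constant times $nt^d$ points of each $V_\nu$.

**Step 1.** Let $\phi_x=p(\mathsf d(x,\cdot))\in L^2(\mu)$. Lemma 5.2 and the triangle inequality give $\|\phi_x-\phi_y\|\asymp\mathsf d(x,y)$. Given $X$, the summands in $T_{kl}$ are independent and have bounded moments of every order. Apply Rosenthal's inequality to them, and Hoeffding's inequality to their conditional means. Since the sample becomes dense, we obtain, uniformly in $k$ and $l$,
$$T_{kl}=\sup_x|\langle\phi_{X_k}-\phi_{X_l},\phi_x\rangle|+o(1).$$
The supremum is at most $CD_{kl}$. Taking $x=X_k$ and $x=X_l$ shows that it is at least $cD_{kl}^2$. For small $\tau$, each $\mathcal C_k$ therefore has at least $cn$ elements, and their points lie in $B(X_k,\delta_0/2)$.

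Consider the averages that define $N_\nu$. Their noise is conditionally independent of the sets $\mathcal C_k$, so it is $O(\sqrt{\log n/n})=o(h)$. Their means are $O(D_{\nu i})$. Some $\mathcal C_k$ lies inside the ball that Lemma 5.2 provides for $X_\nu,X_i$, and for this $k$ the mean is at least $cD_{\nu i}$ in absolute value. Hence the points of $N_\nu$ lie in $B(X_\nu,Ch)$, and $|N_\nu|\gtrsim nh^d$.

**Step 2.** The sets $N_1,N_2$ use only observations with an index in $V_0$. Given $X$, they are independent of the noise on $N_1\times N_2$. By Bernstein's inequality, all row and column averages of this noise are $O(\sqrt{\log n/(nh^d)})=O(h^2)$.

Put $a_i=D_{i2}$ and $b_j=D_{1j}-D_{12}$. Then $D_{ij}=a_i+b_j+O(e)$ on the block. Here one can always take $e=h$, and by (G3) one can take $e=h^2$ if $\delta_0/4\le D_{12}\le5\delta_0$.

Let $\alpha=\hat a-a$ and $\beta=\hat b-b$. We can write
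$$p(\hat a_i+\hat b_j)-p(a_i+b_j)=w_{ij}(\alpha_i+\beta_j),\qquad c\le w_{ij}\le C.$$
The first-order conditions match the fitted row and column sums to the observed ones. Consequently,
$$\alpha_i=-\frac{\sum_jw_{ij}\beta_j}{\sum_jw_{ij}}+O(e),\qquad\beta_j=-\frac{\sum_iw_{ij}\alpha_i}{\sum_iw_{ij}}+O(e).\tag{8}$$
We use a contraction argument like the one for the $\beta$-model in [1]. Each normalized weight vector in (8) dominates a constant multiple of the uniform vector. With $\operatorname{osc}=\max-\min$, this gives
$$\operatorname{osc}\alpha\le(1-c)\operatorname{osc}\beta+Ce,\qquad\operatorname{osc}\beta\le(1-c)\operatorname{osc}\alpha+Ce.$$
Both oscillations are thus $O(e)$, and (8) yields $\tilde D_{12}-D_{12}=\alpha_1+\beta_2=O(e)$. The argument needs the first-order conditions only to accuracy $h^2$, which gradient descent reaches in polynomial time.

**Step 3.** All $\tilde D_{ij}$ have error $O(h)$, and so all edges of the graph have error $O(h^2)$.

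Suppose $\tilde D_{ij}>2\delta_0$. Every path from $i$ to $j$ has length at least $(1-Ch^2)D_{ij}$. For the other direction, cut a minimizing geodesic into $O(1)$ equal pieces with length in $[\delta_0,2\delta_0]$. As a function of the interior nodes, the sum of the consecutive distances is at a minimum. By (G3), moving each node to a sample point within distance $h$ adds $O(h^2)$. The result is a path in the graph.

Suppose $\tilde D_{ij}\le2\delta_0$. The triangle inequality gives $\check D_{ij}\le D_{ij}+Ch^2$. Extend the geodesic from $X_i$ through $X_j$ by a further length $\delta_0$, to a point $z$. The function $\mathsf d(X_i,\cdot)-\mathsf d(X_j,\cdot)$ attains its maximum $D_{ij}$ at $z$. By (G3), it loses $O(h^2)$ at a sample point within distance $h$ of $z$, and this point is a common neighbor of $i$ and $j$. ∎

### 5.5 Proofs of Auxiliary Lemmas

*Proof of Lemma 5.1.* Put $H=h/r^2$, so that $h\le H<1$. Let $\bar G$ be the convolution of $G$ with a smooth, nonnegative, compactly supported kernel at scale $H$. Since $rH^{-\eta}\le h^\eta$,
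$$\|G-\bar G\|_{C^1}\lesssim H,\qquad\|\partial\bar G\|_\infty\lesssim h^\eta,\qquad\|\partial^k\bar G\|_\infty\lesssim h^\eta H^{2-k}\quad(k\ge2).\tag{9}$$

**The smoothed flow.** Let $(y_t,v_t)$ be the geodesic flow of $\bar G$ started at $z=(y,v)$. We consider $t\le1$ and bounded velocities. By (9), the vector field of this flow is $(v,0)$ plus a term whose derivatives of order $k\ge1$ are $O(h^\eta H^{1-k})$. By Grönwall's inequality, the first derivative of the flow is within $O(h^\eta)$ of that of $(y,v)\mapsto(y+tv,v)$.

By induction, the $k$th derivative of the flow is $O(H^{1-k})$. Indeed, it solves a linear equation with bounded coefficients. Each forcing term is a $j$th derivative of the field, with $j\ge2$, applied to $j$ derivatives of the flow of total order $k$. Such a term is $O(H^{1-j}H^{j-k})$.

It follows that the exponential map $\overline{\exp}_y$ of $\bar G$ is a diffeomorphism on any fixed ball, once $h$ is small. Both it and its inverse have $k$th derivatives $O(H^{1-k})$.

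**Decay of correlations.** The smoothed flow preserves the measure
$$dm=\chi(|v|_{\bar G(y)}^2)\det\bar G(y)\,dv\,dy.$$
We take $\chi\ge0$ smooth, compactly supported, and equal to $1$ on a long enough interval that $m$ dominates a multiple of Lebesgue measure on $E=\{|v|_G\le\Lambda\}$.

Let $\Phi$ be one of $F,h\partial_1F,\dots,h\partial_dF$, and set $U_t[\Phi](z)=\int_0^t\Phi(y_\tau)\,d\tau$. Invariance gives
$$\|U_t[\Phi]\|^2_{L^2(m)}\le2\int_0^1|K(\tau)|\,d\tau,\qquad K(\tau)=\int\Phi(y)\,\Phi(\overline{\exp}_y(\tau v))\,dm.$$
Always $|K(\tau)|\lesssim1$. For $\tau\ge H$, fix $y$ and change variables from $v$ to $\overline{\exp}_y(\tau v)$. The integral over $v$ becomes $\int\Phi\varphi$, where $\varphi$ is smooth with compact support. The bounds on the inverse map give
$$\|\varphi\|_{C^k}\lesssim\tau^{-d}H^{-k}\le H^{-d-k}.$$
Apply the assumption on $F$, after one integration by parts if $\Phi=h\partial_jF$. We get
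$$|K(\tau)|\lesssim h^{-s-d}(h/r)^NH^{-d-N}\le h^{-s-2d}r^N\le h.$$
Therefore
$$\|U_t[\Phi]\|_{L^2(m)}\lesssim H^{1/2}\qquad(0\le t\le1).\tag{10}$$

Write $U_t=U_t[F]$. By the chain rule,
$$\nabla_vU_t=h^{-1}\sum_j\int_0^t(\nabla_vy_\tau^j)\,\partial_\tau U_\tau[h\partial_jF]\,d\tau.$$
The factor $\nabla_vy_\tau$ and its time derivative $\nabla_vv_\tau$ are bounded. Integration by parts in $\tau$ and (10) yield
$$\|\nabla_vU_t\|_{L^2(m)}\lesssim h^{-1}H^{1/2}.\tag{11}$$

**Return to the original flow.** Let $\Psi_t$ be the geodesic flow of $G$, and let $\mathcal X$ and $\bar{\mathcal X}$ be the generators of the flows of $G$ and $\bar G$. We have $\bar{\mathcal X}U_t=F(y_t)-F(y)=\partial_tU_t-F$. Differentiating $t\mapsto U_{T-t}(\Psi_tz)$ and integrating over $[0,T]$ gives
$$\int_0^TF(\gamma_z(t))\,dt=U_T(z)+\int_0^T\big((\mathcal X-\bar{\mathcal X})U_{T-t}\big)(\Psi_tz)\,dt.$$
The two generators differ only through their Christoffel symbols. By (9), $|(\mathcal X-\bar{\mathcal X})U|\lesssim H|\nabla_vU|$ on $E$. The flow $\Psi_t$ preserves $E$ and the measure $\det G\,dv\,dy$, which is comparable to Lebesgue measure. By (10) and (11), the $L^2(E)$ norm of the left side is at most a constant times
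$$H^{1/2}+H^{3/2}/h\le2h^{1/2}r^{-3}.\qquad∎$$

*Proof of Lemma 5.2.* Let $l=\mathsf d(y,y')$, and assume $l>0$. If $l\ge4\delta_0$, take $z=y$. The difference is then at least $l-2\delta_0\ge l/2$.

Otherwise let $\gamma$ be the unit speed geodesic with $\gamma(0)=y$ and $\gamma(l)=y'$, and take $z=\gamma(-4\delta_0)$. For $a\in B(z,\delta_0)$, the arc $\gamma([-4\delta_0,l])$ lies in $B(a,9\delta_0)$. By (G2),
$$\frac{\mathsf d(y',a)-\mathsf d(y,a)}l\ge\frac{\mathsf d(y,a)-\mathsf d(z,a)}{4\delta_0}\ge\frac{3\delta_0-\delta_0}{4\delta_0}=\frac12.\qquad∎$$

*Proof of Lemma 5.3.* Write $\mathsf d=\mathsf d_{g'}$ and $\mathcal L=\mathcal L_{g'}$. Fix a $\delta_0/2$-net $z_1,\dots,z_K$ with $K=O(1)$. Let $x$ be one of the configurations to be counted. Each ball $B(z_k,\delta_0/2)$ contains $x_j$ for at least $c_0n$ indices. One of these indices, say $j_k$, satisfies
$$\sum_i\big(\mathsf d(x_i,x_{j_k})-D^0_{ij_k}\big)^2\le nR^2/c_0.$$
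Group the configurations according to $(j_k,x_{j_k})_{k\le K}$. Since $|\mathcal L|\lesssim\delta^{-d}\lesssim n^{d/2}$, there are at most $(n|\mathcal L|)^K\le C^n$ groups.

Two configurations $x,x'$ in the same group share the anchors $a_k=x_{j_k}$, and every ball of radius $\delta_0$ contains an anchor. By Lemma 5.2,
$$\sum_i\mathsf d(x_i,x_i')^2\le4\sum_k\sum_i\big(\mathsf d(x_i,a_k)-\mathsf d(x_i',a_k)\big)^2\le16KnR^2/c_0.$$
By (G1), $|\mathcal L\cap B(y,t)|\lesssim(t/\delta)^d$ for $t\ge\delta$. The size of the group containing $x$ is therefore at most
$$e^{16Kn/c_0}\prod_{i=1}^n\sum_{y\in\mathcal L}e^{-\mathsf d(x_i,y)^2/R^2}\le(CR/\delta)^{dn}.\qquad∎$$

*Proof of Lemma 5.4.* The metrics $g_f$ are bounded in $C^s$ and uniformly equivalent to the flat metric. This gives the bounds on the curvature, the diameter and the density. Cheeger's lemma [2] bounds the injectivity radius from below in terms of the bounds on curvature, diameter and volume. Hence $(\mathbb T,g_f,\mu)\in\mathcal P$.

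Let $\gamma$ and $\gamma'$ be minimizing geodesics from $x$ to $y$ for $f$ and $f'$. Using each as a competitor for the other gives
$$\int_{\gamma'}(f'-f)\le\mathsf d_{f'}(x,y)-\mathsf d_f(x,y)\le\int_\gamma(f'-f).\tag{12}$$
Each geodesic lifts to a curve from $x$ to one of $O(1)$ lifts of $y$. For small $a$, its Euclidean length is at most twice the flat distance from $x$ to $y$. Its Euclidean curvature is at most $\|\nabla\log(1+f)\|_\infty\le Cah$, and likewise for $f'$. Parametrized at constant speed on $[0,1]$, it thus stays within $Cah\le h/8$ of the corresponding point of its chord. If $|x-y|\le1/4$, only the nearest lift of $y$ is possible. This proves (i).

For (ii), consider the tubes of radius $(\sqrt d+1)h$ around the lifts of $\Sigma$. Let $L(x,y)$ be twice the total length of the possible chords inside these tubes. By (12), we may take $L_\Sigma(x,y)=\min\{L(x,y),L(y,x)\}$. Only $O(1)$ chords and tubes occur, so it suffices to treat one of each.

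For fixed $x$ and uniform $y$, the direction $\theta$ of the chord has a bounded density on the sphere. Let $\lambda(x,\theta)$ be the length inside the tube of the ray from $x$ in direction $\theta$, and let $\alpha$ be the angle between $\theta$ and $\Sigma$. Then $\lambda\lesssim h/\sin\alpha$. Moreover, $\lambda$ vanishes unless $x$ is within $Ch$ of the plane that contains the axis of the tube and is parallel to $\theta$. Such $x\in[0,1)^d$ have measure $O(h^{d-2})$. Since $d\ge4$,
$$\iint\lambda^2\,dx\,d\theta\lesssim h^d\int_0^\pi\sin^{d-4}\alpha\,d\alpha\lesssim h^d.$$
Finally, suppose that $x$ is at distance at least $1/30$ from $\Sigma$. Polar coordinates at $x$ bound $\int\lambda\,d\theta$ by a constant times the volume of the tube, which is $O(h^{d-1})$. Since $\lambda\lesssim1$, the second bound follows. ∎

## References

1. S. Chatterjee, P. Diaconis and A. Sly. Random graphs with a given degree sequence. *Ann. Appl. Probab.* 21, 2011.
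2. J. Cheeger. Finiteness theorems for Riemannian manifolds. *Amer. J. Math.* 92, 1970.
3. C. Fefferman, S. Ivanov, M. Lassas and H. Narayanan. Reconstruction of a Riemannian manifold from noisy intrinsic distances. *SIAM J. Math. Data Sci.* 2, 2020.
4. C. Fefferman, J. Marty and K. Ren. Reconstruction of manifold distances from noisy observations. Preprint, 2025.
5. C. Gao. Phase transitions in approximate ranking. arXiv:1711.11189, 2017.
6. F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. *J. Funct. Anal.* 76, 1988.
7. R. E. Greene and H. Wu. Lipschitz convergence of Riemannian manifolds. *Pacific J. Math.* 131, 1988.
8. E. Hebey and M. Herzlich. Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds. *Rend. Mat. Appl.* 17, 1997.
9. H. Huang, P. Jiradilok and E. Mossel. Reconstructing the geometry of random geometric graphs. *COLT*, 2024.
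10. H. Huang, P. Jiradilok and E. Mossel. Reconstructing Riemannian metrics from random geometric graphs. Preprint, 2025.
11. H. Huang, P. Jiradilok and E. Mossel. Denoising distances beyond the volumetric barrier. arXiv:2604.00432, 2026.
12. I. M. Johnstone and B. W. Silverman. Speed of estimation in positron emission tomography and related inverse problems. *Ann. Statist.* 18, 1990.
13. K. U. Katz and M. G. Katz. Bi-Lipschitz approximation by finite-dimensional imbeddings. *Geom. Dedicata* 150, 2011.
14. C. Mao, J. Weed and P. Rigollet. Minimax rates and efficient algorithms for noisy sorting. arXiv:1710.10388, 2017.
15. F. Natterer. *The Mathematics of Computerized Tomography*. Wiley, 1986.
16. P. Petersen. *Riemannian Geometry*, third edition. Springer, 2016.
17. P. Stefanov and G. Uhlmann. Stability estimates for the X-ray transform of tensor fields and boundary rigidity. *Duke Math. J.* 123, 2004.
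18. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
19. Y. Zhang, E. Levina and J. Zhu. Estimating network edge probabilities by neighbourhood smoothing. *Biometrika* 104, 2017.
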